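\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\textnormal E}}
\newcommand\PP{{\textnormal P}}
\newcommand\eps{\varepsilon}

\title{A short proof of the asymptotic formula for the conjunction probability of smooth stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent smooth stationary Gaussian fields with a common law on a compact set $S\subset\R^d$. Pham found an explicit equivalent, as $u\to\infty$, of the probability that they all exceed $u$ at a common point. We give a short proof of his theorem, under weaker assumptions. The area formula, applied to the gradient of the logarithmic barrier $\sum_i\log(X_i-u)$, expresses the indicator of this event as an integral over $S$, up to a boundary effect. The asymptotics then follows by dominated convergence, and the constant is an elementary Gaussian integral. The proof uses no Rice formula, no second moment or double-sum estimate, and no integral geometry.
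\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent copies of a smooth, centered, stationary Gaussian field $X$ of variance one, and let $S\subset\R^d$ be compact. Write
$$C_u=\{t\in S:\ X_i(t)\geq u \text{ for all } i\},\qquad M=\max_{t\in S}\ \min_{1\leq i\leq n}X_i(t).$$
Our subject is the \textit{conjunction probability} $\PP(C_u\neq\emptyset)=\PP(M\geq u)$ at a high level $u$.

For $n=1$ its behaviour is classical. It can be obtained by the double-sum method \cite{Pic,Pit}, by the Euler characteristic method \cite{AT,TTA} or by the Rice method \cite{AD,AW08}.

The case $n\geq2$ arises in brain imaging, where Worsley and Friston \cite{WF} proposed the mean Euler characteristic of $C_u$ as an approximation. For $d=1$, D\k{e}bicki, Hashorva, Ji and Tabi\'s \cite{DHJT} found the asymptotics in terms of a generalized Pickands constant, and Pham \cite{Pham1} evaluated this constant for smooth processes. D\k{e}bicki, Hashorva and Michna \cite{DHM} have recently extended the double-sum method to a large class of stationary vector-valued fields on cubes. Their constant is given as the mean reciprocal volume of a limiting random set.

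The explicit formula in every dimension is due to Pham \cite{Pham}. His proof places each excursion set between two balls, by a result of Aza\"\i s and Wschebor \cite{AW14}. It then counts $n$-tuples of local maxima by the Rice formula, and controls their second factorial moment by an estimate of Aza\"\i s and Delmas \cite{AD}. Finally it measures the configurations of $n$ balls with a common point, by applying the Weyl and Crofton formulas repeatedly. The purpose of this paper is to give a proof that needs none of these steps.

\medskip
\textbf{Assumption $A'$:} The field $X$ is defined on a closed ball $B\subset\R^d$ that contains the compact set $S$, and
\begin{itemize}
\item[i.] the boundary $\partial S$ has Lebesgue measure zero;
\item[ii.] $X$ is Gaussian, centered and stationary, with $\textnormal{Var}\,X(t)=1$ and $\textnormal{Var}\,X'(t)=I_d$;
\item[iii.] $X\in\mathcal C^2(B)$ almost surely;
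\item[iv.] $\E(X(s)X(t))<1$ whenever $s\neq t$.
\end{itemize}

Assumption $A$ of \cite{Pham} implies Assumption $A'$. Indeed, besides ii, it requires a piecewise $\mathcal C^2$ boundary, $\mathcal C^3$ paths, and the non-degeneracy of $(X(s),X(t),X'(s),X'(t))$ for $s\neq t$, which give i, iii and iv. (An open ball can be replaced by a smaller closed one containing $S$.) Its remaining non-degeneracy condition, on $X''$, is not needed here.

\begin{theorem}\label{main}
Let $n,d\geq1$ and suppose that Assumption $A'$ holds. Then, as $u\to\infty$,
$$\PP\left(\max_{t\in S}\ \min_{1\leq i\leq n}X_i(t)\geq u\right)=u^{d-n}\varphi^n(u)\left[\frac{\lambda_d(S)}{(2\pi)^{d/2}}\,c_{n,d}+o(1)\right],$$
where
\begin{equation}\label{const}
c_{n,d}=\sum_{\substack{j_1,\ldots,j_n\geq0\\ j_1+\cdots+j_n=d}}\frac{d!\,\omega_d}{\prod_{i=1}^n j_i!\,\omega_{j_i}}
\end{equation}
and $\omega_j=\pi^{j/2}/\Gamma(1+j/2)$ is the volume of the unit ball of $\R^j$.
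\end{theorem}

The substitution $k_i=d-j_i$ for $2\leq i\leq n$, under which $j_1=\sum_{i=2}^nk_i-(n-2)d$, turns (\ref{const}) term by term into the nested sum of \cite[Theorem 1.1]{Pham}.

The idea of the proof is as follows. Suppose that $M>u$ and that $C_u$ avoids $\partial S$, and let $F$ be a positive multiple of $\sum_i\log(X_i-u)$. For almost every $p\in\R^d$, the function $F(s)-\langle p,s\rangle$ has exactly one global maximizer, whatever the shape of $C_u$ and the number of its components. Averaging over $p$ gives an integral over $S$ that is exactly equal to $1$. Nothing is counted twice, so no second moment is required. Moreover $F$ is smooth, so the corners of $C_u$ play no role.

The ingredients are borrowed. The logarithmic barrier comes from constrained optimization \cite{FM}. Integrating a weight over the gradient image of a contact set is the device of Alexandrov, Bakelman and Pucci \cite[Section 9.1]{GT}. Writing a rare event as an integral over the parameter set, and then conditioning or changing the measure at each point, is familiar from \cite{ABL,Ald,Ber,NSY}, where the integrand is normalized by a random quantity such as the excursion volume. Jacobian integrals that retain the indicator of a global maximum occur in \cite{AW08,TTA}. The regression at a high point and the local bound in Lemma \ref{bdry} are standard in the double-sum method \cite{Pit}. The convexity of high excursions was studied by Nosko; see \cite{CHS} for references and a quantitative version. What is new, to our knowledge, is the use of the contact set of the barrier in this problem, and the evaluation of the constant that results from it.

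Section 2 reduces the theorem to two propositions, whose proofs occupy Sections 3 and 4. Section 5 recalls the link with the Euler characteristic. We use the following notation.
\begin{itemize}
\item[-] $\lambda_d$ is Lebesgue measure, $S^\circ$ is the interior of $S$, and $\R_+=(0,\infty)$.
\item[-] $\varphi$ and $\varphi_d$ are the standard Gaussian densities on $\R$ and $\R^d$.
\item[-] $F'$ and $F''$ are the gradient and the Hessian of $F$.
\item[-] $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\preceq$ is the usual order on symmetric matrices.
\end{itemize}

\section{Proof of the main theorem}

Let $\xi_1,\ldots,\xi_n$ be independent standard Gaussian vectors in $\R^d$. For $\eps>0$ and $x\in\R_+^n$, put
$$a_i=\frac{\eps}{x_i},\qquad b_i=\frac{\eps}{x_i^2},\qquad H=\sum_{i=1}^n\left(a_iI_d+b_i\,\xi_i\xi_i^{\top}\right),$$
and define
$$J(\eps)=\int_{\R_+^n}e^{-\sum_i x_i}\ \E\Big[\varphi_d\Big(\sum_{i}a_i\xi_i\Big)\det H\Big]\,dx.$$

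\begin{proposition}\label{prob}
Suppose that Assumption $A'$ holds, and let $\eps>0$ be such that $J(\eps)<\infty$. Then
$$\lim_{u\to\infty}\frac{\PP(M\geq u)}{u^{d-n}\varphi^n(u)}=\lambda_d(S)\,J(\eps).$$
\end{proposition}

\begin{proposition}\label{value}
The integral $J(\eps)$ is finite for every $\eps>0$, and $J(\eps)\to(2\pi)^{-d/2}c_{n,d}$ as $\eps\to0$.
\end{proposition}

Thus the equality in Proposition \ref{prob} holds for every $\eps>0$. Its left-hand side does not involve $\eps$, and letting $\eps\to0$ proves Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{prob}}

We use three textbook results.
\begin{itemize}
\item[-] \textit{The area formula} \cite[Section 3.3]{EG}. If $U\subset\R^d$ is open, $g:U\to\R^d$ is $\mathcal C^1$, and $T\subset U$ and $f\geq0$ are Borel, then
$$\int_Tf(g(t))\,|\det g'(t)|\,dt=\int_{\R^d}f(p)\,\textnormal{card}\{t\in T:g(t)=p\}\,dp.$$
\item[-] A finite convex function on $\R^d$ is differentiable almost everywhere \cite[Sections 3.1 and 6.3]{EG}.
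\item[-] \textit{Fernique's theorem} \cite{Fer}. The norm of a centered Gaussian vector in a separable Banach space has exponential moments of all orders. We apply this to $X$ in $\mathcal C^2(B)$; in particular, covariances may be differentiated under the expectation.
\end{itemize}

The proof rests on two lemmas. The first is deterministic.

\begin{lemma}\label{contact}
Let $U\subset\R^d$ be non-empty, open and bounded, and let $F\in\mathcal C^2(U)$ be bounded above. Define the contact set
$$T=\{t\in U:\ F(s)\leq F(t)+\langle F'(t),s-t\rangle\ \text{ for all } s\in U\}.$$
Then $F''\preceq0$ on $T$, and
\begin{equation}\label{N}
\int_T\varphi_d(F'(t))\,\det(-F''(t))\,dt\leq1,
\end{equation}
with equality if $F$ tends to $-\infty$ at every point of $\partial U$.
\end{lemma}

\begin{proof}
The points $t\in T$ with $F'(t)=p$ are exactly the maximizers of $F(s)-\langle p,s\rangle$ over $U$. In particular $F''\preceq0$ on $T$. Let $m(p)$ be the number of these maximizers. The set $T$ is closed in $U$, and by the area formula the integral in (\ref{N}) equals $\int\varphi_d(p)\,m(p)\,dp$.

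The function $h(p)=\sup_{s\in U}(F(s)-\langle p,s\rangle)$ is finite and convex. If $t$ is a maximizer for $p$, then $h(q)\geq h(p)-\langle q-p,t\rangle$ for all $q$, which forces $t=-h'(p)$ when $h$ is differentiable at $p$. Hence $m\leq1$ almost everywhere. If $F$ tends to $-\infty$ on $\partial U$, the supremum is always attained, so $m\geq1$ everywhere.
\end{proof}

For a fixed $t\in B$, put $r_t(s)=\E(X(s)X(t))$ and write
\begin{equation}\label{reg}
X_i(s)=X_i(t)\,r_t(s)+Y_i(s),\qquad s\in B.
\end{equation}
The residuals $Y_1,\ldots,Y_n$, which depend on $t$, are $\mathcal C^2$ fields that vanish at $t$ and are independent of $(X_1(t),\ldots,X_n(t))$. We shall also use the identity
\begin{equation}\label{dens}
\varphi(u+z/u)=\varphi(u)\,e^{-z-z^2/(2u^2)},\qquad z\in\R.
\end{equation}
The second lemma disposes of the boundary.

\begin{lemma}\label{bdry}
As $u\to\infty$, $\PP(C_u\cap\partial S\neq\emptyset)=o(u^{d-n}\varphi^n(u))$.
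\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of diameter $1/u$. Those meeting $\partial S$ lie in its $1/u$-neighborhood, whose volume tends to $\lambda_d(\partial S)=0$. So there are $o(u^d)$ of them.

Let $Q$ be the intersection of such a cube with $B$. Choose $t\in Q$, use (\ref{reg}), and put $V=\max_B|Y_1'|$. On $Q$ we have $X_1\leq|X_1(t)|+V/u$. Since $V$ is independent of $X_1(t)$, (\ref{dens}) gives
$$\PP\Big(\sup_QX_1\geq u\Big)\leq2\,\E\int_{-V}^\infty\varphi(u+z/u)\,\frac{dz}{u}\leq\frac{2\varphi(u)}{u}\,\E(e^V).$$
By the Cauchy--Schwarz inequality $|r_t'|\leq1$, so $V\leq\max_B|X_1'|+\max_B|X_1|$. By Fernique's theorem, $\E(e^V)$ is therefore bounded uniformly in $t$. The fields being independent, the probability that all of them reach $u$ on $Q$ is $O(u^{-n}\varphi^n(u))$, uniformly in $Q$. It remains to sum over the cubes.
\end{proof}

We now prove the proposition. Let $u\geq1$ and set
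$$U=\{s\in S^\circ:\ X_i(s)>u\text{ for all }i\},\qquad F(s)=\frac{\eps}{u}\sum_{i=1}^n\log(X_i(s)-u)\quad(s\in U).$$
Let $T$ be the contact set of $F$, and let $N_u$ be the integral in (\ref{N}), with $N_u=0$ if $U$ is empty. The condition $t\in T$ need only be tested at rational points $s$, so it is jointly measurable in $t$ and the fields.

\medskip
$\bullet$ \textit{Reduction to $\E(N_u)$.} By Lemma \ref{contact}, $N_u\leq\mathbb I_{\{M>u\}}$. Suppose that $M>u$ and $C_u\cap\partial S=\emptyset$. Then $U\neq\emptyset$ and $\partial U\subset C_u\subset S^\circ$, so $\min_iX_i=u$ on $\partial U$. Hence $F$ tends to $-\infty$ there, and $N_u=1$. By Lemma \ref{bdry},
\begin{equation}\label{reduce}
\PP(M>u)=\E(N_u)+o(u^{d-n}\varphi^n(u)).
\end{equation}

$\bullet$ \textit{Conditioning at one point.} Fix $t\in S^\circ$. The covariance is an even function of $s-t$, so its derivatives of odd order vanish at the origin. Thus $r_t'(t)=0$, and $X'(t)$ is independent of $(X(t),X''(t))$. Also $r_t''(t)=-\textnormal{Var}\,X'(t)=-I_d$. It follows that the vectors $\xi_i=Y_i'(t)=X_i'(t)$ are independent standard Gaussian vectors, independent of the matrices $Y_i''(t)=X_i''(t)+X_i(t)I_d$, whose law does not depend on $t$.

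Given $X_i(t)=u+x_i/u$ for all $i$, where $x\in\R_+^n$, formula (\ref{reg}) reads
\begin{equation}\label{cond}
X_i/u=(1+x_i/u^2)\,r_t+Y_i/u,
\end{equation}
and the law of the $Y_i$ is unchanged. Differentiating $F$ gives $F'(t)=\sum_ia_i\xi_i$ and $-F''(t)=uH_u$, where
$$H_u=\sum_{i=1}^n\left(a_iW_i+b_i\,\xi_i\xi_i^\top\right),\qquad W_i=(1+x_i/u^2)I_d-Y_i''(t)/u.$$
By Tonelli's theorem and (\ref{dens}),
\begin{equation}\label{exact}
\frac{\E(N_u)}{u^{d-n}\varphi^n(u)}=\int_{S^\circ}\int_{\R_+^n}\E\Big[e^{-\sum_ix_i-|x|^2/(2u^2)}\ \mathbb I_{\{t\in T\}}\ \varphi_d\Big(\sum_ia_i\xi_i\Big)\det H_u\Big]\,dx\,dt,
\end{equation}
where $T$ is now built from the fields (\ref{cond}). We apply dominated convergence to the quantity in square brackets.

\medskip
$\bullet$ \textit{Convergence.} Fix $t$, $x$ and the paths $Y_i$, and let $u\to\infty$. Clearly $H_u\to H$. Choose an open ball $D\subset S^\circ$ around $t$ on which $r_t''\preceq-\frac12I_d$. By iv, the maximum of $r_t$ on the compact set $S\setminus D$ is less than $1$. By (\ref{cond}), $X_i/u\to r_t$ in $\mathcal C^2(B)$. So for large $u$, each $X_i$ is concave on $D$ and less than $u$ on $S\setminus D$. Then $U$ is convex and $F$ is concave, whence $T=U$. Since $t\in U$, the indicator in (\ref{exact}) is eventually equal to $1$.

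\medskip
$\bullet$ \textit{Domination.} Put $L=1+\sum_i\|Y_i''(t)\|$ and $w=(1+|x|/u)L\geq1$, so that $W_i\preceq wI_d$. If $t\in T$, then $0\preceq H_u\preceq wH$, and therefore $\det H_u\leq w^d\det H$. With $C=\sup_{z\geq0}(1+z)^de^{-z^2/2}$, the quantity in square brackets is thus at most
$$C\,L^d\,e^{-\sum_ix_i}\,\varphi_d\Big(\sum_ia_i\xi_i\Big)\det H.$$
This bound does not depend on $u$. As $L$ is independent of the $\xi_i$, its expectation has integral $C\,\E(L^d)\,\lambda_d(S^\circ)J(\eps)<\infty$.

\medskip
Hence (\ref{exact}) converges to $\lambda_d(S^\circ)J(\eps)=\lambda_d(S)J(\eps)$. By (\ref{reduce}), the proposition holds with $\PP(M>u)$ in place of $\PP(M\geq u)$. Finally,
$$\PP(M>u)\leq\PP(M\geq u)\leq\PP(M>u-u^{-2}),$$
and replacing $u$ by $u-u^{-2}$ multiplies $u^{d-n}\varphi^n(u)$ by $1+o(1)$. \qed

\section{Proof of Proposition \ref{value} and some examples}

\subsection{Examples}

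The powers of $\pi$ in (\ref{const}) cancel, so that
\begin{equation}\label{gamma}
c_{n,d}=\frac{d!}{\Gamma(1+d/2)}\sum_{j_1+\cdots+j_n=d}\ \prod_{i=1}^n\frac{\Gamma(1+j_i/2)}{j_i!}.
\end{equation}
This is the form that the proof will produce. By the multinomial theorem it can also be written
$$c_{n,d}=\frac{\E\big[(\sqrt{E_1}+\cdots+\sqrt{E_n})^d\big]}{\Gamma(1+d/2)},$$
where the $E_i$ are independent exponential variables of mean one. One reads off the three cases treated separately in \cite[Section 4]{Pham}:
$$c_{2,d}=\sum_{j=0}^d\binom dj\frac{\Gamma(1+\frac j2)\,\Gamma(1+\frac{d-j}2)}{\Gamma(1+\frac d2)},\qquad c_{n,1}=n,\qquad c_{n,2}=n+\frac{n(n-1)\pi}{4}.$$

\subsection{Preliminaries on Gram determinants}

Let $\xi$ be the $d\times n$ matrix with columns $\xi_1,\ldots,\xi_n$. For a set $K\subset\{1,\ldots,n\}$ with $k$ elements, let $G_K=\det(\langle\xi_i,\xi_j\rangle)_{i,j\in K}$. Thus $G_\emptyset=1$, and $G_K=0$ if $k>d$.

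\begin{lemma}\label{gram}
For $a\in\R^n$ and $k\leq d$,
$$\E\Big[\varphi_d\Big(\sum_ia_i\xi_i\Big)G_K\Big]=(2\pi)^{-d/2}\,\frac{d!}{(d-k)!}\,\frac{1+\sum_{i\notin K}a_i^2}{(1+|a|^2)^{1+d/2}}.$$
\end{lemma}

\begin{proof}
The weight $\varphi_d(\xi a)$ is the product of $\varphi(\langle a,z\rangle)$ over the $d$ rows $z$ of $\xi$. The function $\varphi(\langle a,z\rangle)\varphi_n(z)$ is $(2\pi(1+|a|^2))^{-1/2}$ times the density of $\mathcal N(0,\Sigma)$, where
$$\Sigma=(I_n+aa^\top)^{-1}=I_n-\frac{aa^\top}{1+|a|^2}.$$
So the left-hand side is $(2\pi(1+|a|^2))^{-d/2}$ times the mean of $G_K$ for a matrix with independent $\mathcal N(0,\Sigma)$ rows.

By the Cauchy--Binet formula, $G_K$ is a sum of $\binom dk$ squared minors. Each minor has the law of $\det(Z\Sigma_K^{1/2})$, where $\Sigma_K=(\Sigma_{ij})_{i,j\in K}$ and $Z$ is a $k\times k$ matrix of independent standard Gaussian variables. The $k!$ terms of $\det Z$ are orthonormal in $L^2$, so the mean of $G_K$ is $\binom dk\,k!\det\Sigma_K$. Finally, $\det\Sigma_K=1-\sum_{i\in K}a_i^2/(1+|a|^2)$.
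\end{proof}

\subsection{Detailed proof}

Put $A=\sum_ia_i$ and $\Delta=\textnormal{diag}(b_1,\ldots,b_n)$, so that $H=AI_d+\xi\Delta\xi^\top$. Expansion in principal minors gives
$$\det H=A^d\det\left(I_n+A^{-1}\Delta\,\xi^\top\xi\right)=\sum_{K:\,k\leq d}A^{d-k}\,G_K\prod_{i\in K}b_i.$$
By Lemma \ref{gram}, $J(\eps)=(2\pi)^{-d/2}\,d!\sum_{K:\,k\leq d}J_K(\eps)$, where
$$J_K(\eps)=\int_{\R_+^n}e^{-\sum_ix_i}\,\frac{A^{d-k}}{(d-k)!}\,\frac{\sigma^2\prod_{i\in K}b_i}{(1+|a|^2)^{1+d/2}}\,dx,\qquad\sigma=\Big(1+\sum_{i\notin K}a_i^2\Big)^{1/2}.$$
Keep the variables $x_i$ with $i\notin K$, and substitute $x_i=\eps/(\sigma y_i)$ for $i\in K$. For the latter indices $a_i=\sigma y_i$ and $b_i\,|dx_i|=\sigma\,|dy_i|$. Also $1+|a|^2=\sigma^2(1+|y|^2)$. Hence
$$J_K(\eps)=\int_{\R_+^{n-k}}\int_{\R_+^k}e^{-\sum_{i=1}^nx_i}\,\frac{(A/\sigma)^{d-k}}{(d-k)!}\,\frac{dy}{(1+|y|^2)^{1+d/2}}\prod_{i\notin K}dx_i.$$
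Here $A/\sigma=\sum_{i\in K}y_i+\sum_{i\notin K}a_i/\sigma$, and each term of the last sum is at most $1$. So for every $\eps$ the integrand is at most
$$e^{-\sum_{i\notin K}x_i}\Big(n+\sum_{i\in K}y_i\Big)^{d-k}(1+|y|^2)^{-1-d/2}.$$
This function is integrable, since it decays like $|y|^{-k-2}$ in $y\in\R_+^k$. Therefore $J(\eps)<\infty$.

Now let $\eps\to0$ with the integration variables fixed. Then $a_i\to0$ for $i\notin K$, and $x_i\to0$ for $i\in K$. By dominated convergence $J_\emptyset(\eps)\to0$, while for $K\neq\emptyset$,
$$J_K(\eps)\to\int_{\R_+^k}\frac{(\sum_{i\in K}y_i)^{d-k}}{(d-k)!}\,\frac{dy}{(1+|y|^2)^{1+d/2}}=\sum_{j}\int_{\R_+^k}\prod_{i\in K}\frac{y_i^{j_i-1}}{(j_i-1)!}\,\frac{dy}{(1+|y|^2)^{1+d/2}}.$$
The sum comes from the multinomial theorem, and runs over the families $(j_i)_{i\in K}$ of positive integers with sum $d$. To evaluate its terms, use
$$\frac{\Gamma(1+d/2)}{(1+|y|^2)^{1+d/2}}=\int_0^\infty\tau^{d/2}e^{-\tau(1+|y|^2)}\,d\tau,\qquad\int_0^\infty\frac{z^{j-1}}{(j-1)!}\,e^{-\tau z^2}\,dz=\frac{\Gamma(1+j/2)}{j!}\,\tau^{-j/2}.$$
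The powers of $\tau$ cancel because $\sum j_i=d$, and we obtain
$$\lim_{\eps\to0}J_K(\eps)=\frac1{\Gamma(1+d/2)}\sum_j\ \prod_{i\in K}\frac{\Gamma(1+j_i/2)}{j_i!}.$$
Multiplied by $d!$, this is the part of (\ref{gamma}) in which $\{i:j_i>0\}=K$. Summing over $K$ gives $J(\eps)\to(2\pi)^{-d/2}c_{n,d}$. \qed

\medskip
\textbf{Remark.} Proposition \ref{prob} shows that $J(\eps)$ does not in fact depend on $\eps$. For $n=1$ this can be checked directly. With $a=\eps/x$, the formulas above give
$$(2\pi)^{d/2}J(\eps)=-\int_0^\infty\frac{d}{dx}\left[\frac{e^{-x}a^d}{(1+a^2)^{d/2}}\right]dx=1=c_{1,d}.$$

\section{Comparison with the Euler characteristic method}

We end by recalling an observation of \cite[Section 5]{Pham}, which is quick to check on the symmetric form (\ref{const}). Put $\beta_j=\Gamma((j+1)/2)/\Gamma(1/2)$. In the approximation of Worsley and Friston \cite{WF}, the coefficient of $\lambda_d(S)$ is
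\begin{equation}\label{ec}
\sum_{j_1+\cdots+j_n=d}\beta_d\prod_{i=1}^n\frac{\rho_{j_i}(u)}{\beta_{j_i}},
\end{equation}
where the Euler characteristic densities satisfy $\rho_j(u)\sim(2\pi)^{-j/2}u^{j-1}\varphi(u)$. The duplication formula for $\Gamma$ gives $j!\,\omega_j=(2\sqrt\pi)^j\beta_j$. Hence $c_{n,d}=\sum_j\beta_d/\prod_i\beta_{j_i}$, and (\ref{ec}) is equivalent to $(2\pi)^{-d/2}c_{n,d}\,u^{d-n}\varphi^n(u)$.

The leading term of that approximation is therefore correct under Assumption $A'$. We do not address the question, raised in \cite{Pham}, of whether its lower-order terms are correct as well.

\end{document}
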